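\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\begin{abstract}
We show that the scattering data of a compact Riemannian manifold without trapped geodesics determine its lens data, in every dimension and with no assumption on conjugate points or on the boundary.
Apart from one case in dimension three, it is enough that the trapped set have zero Hausdorff measure in codimension two.
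Smooth examples show that this threshold is sharp.
\end{abstract}

\title{Scattering data versus lens data in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Scattering data and lens data}
Let $M$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$ with nonempty boundary. Write $\pi:\Omega M\to M$ for its unit tangent bundle and $\nu_M$ for the inward unit normal. The boundary $\partial\Omega M$ splits into $\partial_+\Omega M$, $\partial_0\Omega M$ and $\partial_-\Omega M$ according to the sign of $\langle X,\nu_M\rangle$.

For $X\in\partial_+\Omega M$, follow the geodesic with initial vector $X$ up to the first time $\tau_M(X)\in(0,\infty]$ at which it is on $\partial M$ again. If this time is finite, let $\alpha_M(X)$ be the velocity at that moment. An isometry $h:\partial M\to\partial N$ onto the boundary of a second such manifold induces a map $\varphi:\partial\Omega M\to\partial\Omega N$, which acts by $h_*$ on tangential components and sends $\nu_M$ to $\nu_N$.

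\begin{defn}
$M$ and $N$ have the same \emph{scattering data rel $h$} if the maps $\varphi\circ\alpha_M$ and $\alpha_N\circ\varphi$ have the same domain and agree on it. They have the same \emph{lens data rel $h$} if, in addition, $\tau_M=\tau_N\circ\varphi$.
\end{defn}

These notions differ in general. For instance, remove a small round ball from the unit sphere and a congruent one from real projective space. The two complements have the same scattering data, while their travel times differ by $\pi$. Both contain an open set of geodesics that never leave.

\begin{defn}
The \emph{trapped set} $K_M\subset\Omega M$ consists of the velocities of the geodesics $\R\to M$. These geodesics may touch $\partial M$ or run along it. We call $M$ \emph{non-trapping} if $K_M$ is empty.
\end{defn}

Croke and Wen \cite{CW} proved that the scattering data determine the lens data when $M$ is a non-trapping surface which has no conjugate points and whose boundary has finitely many switch points. (A switch point is a zero of the geodesic curvature near which the curvature does not vanish identically.) We keep only the first of these hypotheses, and we allow any dimension.

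\begin{thm}\label{thm:main}
Let $M$ and $N$ be compact connected smooth Riemannian manifolds of dimension $n\ge2$, and let $h:\partial M\to\partial N$ be an isometry. Assume that $M$ is non-trapping. If $M$ and $N$ have the same scattering data rel $h$, then they have the same lens data rel $h$.
\end{thm}

Nothing is assumed about the geodesics, the boundary curvature or the topology of $N$. Some trapping can also be allowed in $M$. Recall that $\Omega M$ has dimension $2n-1$, and let $\HH^d$ denote $d$-dimensional Hausdorff measure.

\begin{thm}\label{thm:thin}
The conclusion of Theorem \ref{thm:main} holds whenever $\HH^{2n-3}(K_M)=0$, except possibly in the following case: $n=3$, $K_M\ne\emptyset$, and $\partial M$ is a strictly convex $2$-sphere all of whose geodesics are closed.
\end{thm}

We do not know what happens in the excluded case. The size condition cannot be relaxed.

\begin{thm}\label{thm:sharp}
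For each $n\ge2$ there are two smooth Riemannian $n$-balls $M$ and $N$, isometric near their boundaries, with the same scattering data and different lens data, such that $K_M$ and $K_N$ are compact submanifolds of dimension $2n-3$.
\end{thm}

\subsection{Scattering rigidity and lens rigidity}

\begin{defn}
We call $M$ \emph{scattering rigid} (resp.\ \emph{lens rigid}) if $h$ extends to an isometry $M\to N$ whenever $N$ has the same scattering data (resp.\ lens data) rel $h$.
\end{defn}

The results on lens data include the following.
\begin{enumerate}
\item Flat balls are lens rigid (M.\ Gromov, \cite{Gr}).
\item Simple surfaces are lens rigid (L.\ Pestov--G.\ Uhlmann, \cite{PU}).
\item Lens data distinguish oriented non-trapping surfaces without conjugate points from one another (C.\ Guillarmou--M.\ Mazzucchelli--L.\ Tzou, \cite{GMT}).
\end{enumerate}
For scattering data alone, one has the following.
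\begin{enumerate}
\item The flat $D^m\times S^1$ is scattering rigid for $m\ge2$ (C.\ Croke, \cite{Cr}).
\item Simple surfaces are scattering rigid (H.\ Wen, \cite{We}).
\item Scattering data distinguish analytic manifolds of Anosov type from one another (Y.\ Guedes Bonthonneau--C.\ Guillarmou--M.\ J\'ez\'equel, \cite{GGJ}).
\item Among non-trapping manifolds with generic boundary, scattering data determine the unparametrized geodesic flow up to homeomorphism (G.\ Katz, \cite{Ka}).
\end{enumerate}
If \emph{both} manifolds are non-trapping with strictly convex boundary, Theorem \ref{thm:main} follows at once from the first variation formula; see \cite{Mi}, or \cite[Lemma 4.1]{Ni} for a recent use. Without information on $N$ the problem is delicate even for a flat ball, whose scattering data are shared by the singular Eaton lens. Wen \cite{We} asked whether there is a smooth lens of this kind, and used knot theory to exclude it for $n=2$. Theorem \ref{thm:main} and Gromov's theorem answer the question for all $n$.

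\begin{cor}
A non-trapping manifold is scattering rigid if and only if it is lens rigid. In particular, flat balls of every dimension $n\ge 2$ are scattering rigid.
\end{cor}

\begin{rem}
The idea of deforming a geodesic into its reverse, so that the difference of lengths equals its own negative, comes from \cite{CW}. There it is carried out with pairs of locally shortest curves. We use instead a cohomology class on the unit tangent bundle (Proposition \ref{prop:vanish}), which requires no minimizing properties.
\end{rem}

\section{Space of geodesic segments}

Until the end of Section \ref{sec:proof}, $M$ and $N$ have the same scattering data, $K=K_M$ satisfies $\HH^{2n-3}(K)=0$, and we are not in the case excluded in Theorem \ref{thm:thin}. We use $h$ and $\varphi$ to identify the boundaries, and write $\Sigma$, $\nu$, $\partial\Omega$, $\partial_\pm\Omega$, $\partial_0\Omega$ and $\alpha$ for the common objects.

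Embed $M$ as a domain in a closed Riemannian manifold $\hat M$, and put $O=\hat M\setminus M$. Let $\psi^t_M$ be the geodesic flow of $\hat M$ and $G_M$ its generator. Let $r$ be a smooth function on $\hat M$ which is positive in the interior of $M$, negative on $O$, and equal to the signed distance near $\Sigma$. We regard $r$ as a function on $\Omega\hat M$ and put $s=G_Mr$. Then $s(X)=\langle X,\nu\rangle$ on $\partial\Omega$. For $v\in\partial_0\Omega$ put
\[
\kappa_M(v)=-G_Ms(v)=\II_M(v,v),\qquad\text{where }\II_M(w,w')=\langle\nabla_ww',\nu\rangle .
\]
We call $v$ \emph{convex} if $\kappa_M(v)>0$ and \emph{concave} if $\kappa_M(v)<0$. These two words always refer to $M$. The rest of the notation is used for $N$ as well.

\subsection{Chords and weights}
Let $\CC$ be the open set of those $X\in\partial_+\Omega$ for which $\alpha(X)$ is defined and lies in $\partial_-\Omega$. For $X\in\CC$, the geodesic $\gamma_X$ in $M$ from $X$ to $\alpha(X)$ is a \emph{chord}, and the corresponding geodesic $\gamma_X^*$ in $N$ is its \emph{partner}. The reversed chord has initial vector $\bar X=-\alpha(X)$.

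\begin{defn}
A \emph{weight} is a locally constant function $c:\CC\to\R$ such that $c(\bar X)=c(X)$.
\end{defn}

On $\CC$ the functions $\tau_M$ and $\tau_N$ are smooth. By the first variation formula, both have differential $\xi\mapsto\langle\alpha(X),d(\pi\circ\alpha)\xi\rangle-\langle X,d\pi\,\xi\rangle$. Hence
\[
e=\tau_N-\tau_M
\]
is a weight. Our task is to show that $e=0$.

Let $\Seg$ be the space of unit speed geodesics $\sigma:[0,T]\to\hat M$, $T>0$, with both ends in $O$. It is a manifold of dimension $2n$, parametrized by $(\sigma'(0),T)$. A \emph{tangency} of $\sigma$ is a time $t$ with $\sigma'(t)\in\partial_0\Omega$. We call $\sigma$ \emph{regular} if it has no tangencies, \emph{tame} if $\kappa_M\ne0$ at all its tangencies, and \emph{concave} if $\kappa_M<0$ at all its tangencies. These are open conditions, and a tame segment meets $\Sigma$ only finitely often.

\begin{lem}\label{lem:tame}
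Regular segments are dense in $\Seg$. The tame segments in any coordinate ball of $\Seg$ form a connected set.
\end{lem}

\begin{proof}
Define $F:\partial_0\Omega\times\R^2\to\Omega\hat M\times\R$ by $F(v,a,b)=(\psi_M^{-a}v,a+b)$. Its domain has dimension $2n-1$ and its image contains all segments that are not regular. This proves the first claim.

If $\kappa_M(v)=0$, then $G_M(v)$ is tangent to $\partial_0\Omega=\{r=s=0\}$, and $(G_M(v),1,-1)$ lies in the kernel of $dF$. By the area formula, the closed set of segments that are not tame has $\HH^{2n-1}$-measure zero. Its radial projection from any point outside it is therefore a null set of the sphere. So any two tame segments in a coordinate ball are joined by a broken line of two edges that misses this set.
\end{proof}

For a weight $c$ and a regular segment $\sigma$, let $E_c(\sigma)$ be the sum of $c$ over the chords traversed by $\sigma$. Statements about $E_c$ near an arbitrary segment refer to the regular segments in a neighborhood of it.

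\begin{defn}
A weight $c$ is \emph{additive} if $E_c$ has a limit at every concave segment.
\end{defn}

Suppose that $\sigma$ is tame, with tangencies $t_1<\dots<t_k$. For $\tilde\sigma$ near $\sigma$, the function $r\circ\tilde\sigma$ has a unique critical point near $t_i$. Let $u_i(\tilde\sigma)$ be the critical value. The function $u_i$ is smooth, and its differential at $\sigma$ is $d(r\circ\psi_M^{t_i})\ne0$. The tangencies of $\tilde\sigma$ correspond to the indices $i$ with $u_i(\tilde\sigma)=0$.

\begin{lem}\label{lem:two}
Let $c$ be a weight. Suppose that $E_c$ is constant near each concave segment with fewer than $k$ tangencies. Then $E_c$ takes at most two values near each concave segment $\sigma$ with $k$ tangencies. It is constant near $\sigma$ if it has a limit at $\sigma$. The same holds with ``tame'' in place of ``concave''.
\end{lem}

\begin{proof}
For $k=0$, $E_c$ is constant near $\sigma$ because $c$ is locally constant. For $k\ge1$, choose a small neighborhood of $\sigma$ in which $\{u_k>0\}$ and $\{u_k<0\}$ are connected. Both sets consist of concave (resp.\ tame) segments with fewer than $k$ tangencies, so $E_c$ is constant on each. If the limit exists, the two constants agree.
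\end{proof}

\subsection{Additive weights are determined at the convex directions}

\begin{prop}\label{prop:vanish}
Let $c$ be an additive weight. Let $f:\Sigma\to\R$ be locally constant and zero on every component that is not strictly convex in $M$. Suppose that every convex vector $v$ has a neighborhood in which $c=2f(\pi v)$. Then
\[
c(X)=f(\pi X)+f(\pi\alpha(X))\qquad\text{for all }X\in\CC.
\]
\end{prop}

\begin{proof}
The right side is an additive weight, since $f$ vanishes near the base point of any concave vector. After subtracting it we may assume that $f=0$.

A convex tangency of a tame segment is an isolated point of contact with $M$. Near that point a nearby regular segment has at most one chord, on which $c=0$. Together with additivity, this shows that $E_c$ has a limit at every tame segment. By Lemma \ref{lem:two} and induction, $E_c$ is constant near every tame segment. By Lemma \ref{lem:tame}, it extends to a locally constant function $E$ on all of $\Seg$. By density, $E$ is unchanged when a segment is reversed, and it is additive when a segment is cut at a point of $O$.

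The open sets $U_a=\{\xi\in\Omega\hat M:\pi\psi_M^a\xi\in O\}$, $a\in\R$, cover $\Omega\hat M\setminus K$. For $a<b$ and $\xi\in U_a\cap U_b$, let $E_{a,b}(\xi)$ be the value of $E$ on the segment $\pi\psi^t_M\xi$, $a\le t\le b$. Put $E_{b,a}=-E_{a,b}$ and $E_{a,a}=0$. These functions are locally constant, and
\begin{equation}\label{eq:cocycle}
E_{a,b}+E_{b,d}=E_{a,d},\qquad E_{-a,-b}(-\xi)=-E_{a,b}(\xi).
\end{equation}

We evaluate this \v{C}ech cocycle on paths $\beta:[0,T]\to\Omega\hat M\setminus K$ with both ends in $U_0$. Choose $0=t_0<\dots<t_m=T$ and $a_1,\dots,a_m$ with $\beta([t_{i-1},t_i])\subset U_{a_i}$. Put $a_0=a_{m+1}=0$ and
\[
\Theta(\beta)=\sum_{i=0}^mE_{a_i,a_{i+1}}(\beta(t_i)).
\]
By local constancy and the first identity in \eqref{eq:cocycle}, $\Theta(\beta)$ is independent of the choices and is invariant under homotopies through such paths. By the second identity, $\Theta(-\beta)=-\Theta(\beta)$, where $-\beta$ is the path $t\mapsto-\beta(t)$.

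Now let $\sigma\in\Seg$ and $\beta=\sigma'$. Take a fine subdivision and $a_i=-t_{i-1}$. Every term but the last comes from a short initial piece of $\sigma$ contained in $O$, and so vanishes. The last term is $E(\sigma)$. Thus $\Theta(\beta)=E(\sigma)$.

Choose a unit normal field $w$ along $\sigma$. Then
\[
H(t,\theta)=\cos\theta\,\sigma'(t)+\sin\theta\,w(t),\qquad0\le\theta\le\pi,
\]
is a homotopy from $\beta$ to $-\beta$ with ends in $U_0$. The boundary of this rectangle misses the compact set $K$. To move the whole rectangle off $K$, take a smooth family $\Phi_\lambda$ of diffeomorphisms of $\Omega\hat M$, with $\lambda$ near $0\in\R^q$, such that $\Phi_0$ is the identity and each map $\lambda\mapsto\Phi_\lambda(\xi)$ is a submersion. The preimage of $K$ under the submersion $(t,\theta,\lambda)\mapsto\Phi_\lambda H(t,\theta)$ is locally the product of a piece of $K$ with $\R^{q-(2n-3)}$. It is therefore $\HH^q$-null, and so is its projection to $\R^q$. Hence $\Phi_\lambda\circ H$ misses $K$ for some arbitrarily small $\lambda$.

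It follows that $\Theta(\beta)=\Theta(-\beta)=-\Theta(\beta)$, so $E(\sigma)=0$. Taking for $\sigma$ a slightly prolonged chord gives $c=0$.
\end{proof}

\section{Concave part of the boundary}

A \emph{grazing chord} is a geodesic $\gamma:[0,T]\to M$ which meets $\Sigma$ transversely at both ends and whose other contacts with $\Sigma$, if any, are concave tangencies. We denote its successive velocities on $\Sigma$ by $v_0,v_1,\dots,v_{k+1}$. Prolonging it slightly gives a concave segment. Every concave segment meets $M$ in finitely many grazing chords, so it suffices to check additivity at these.

An \emph{approximation} of $\gamma$ is a sequence of regular segments converging to the prolongation of $\gamma$, along which the set $I=\{i:u_i<0\}$ is constant. The chords of these segments converge to the pieces obtained by cutting $\gamma$ at the $v_i$, $i\in I$. Every sequence of regular segments converging to the prolongation has a subsequence that is an approximation. Each $i\in\{1,\dots,k\}$ belongs to $I$ for some approximation.

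\subsection{Partners of grazing chords}

\begin{prop}\label{prop:graze}
The weight $e$ is additive. For each grazing chord $\gamma$ there is a geodesic $\gamma^*$ in $N$ from $v_0$ to $v_{k+1}$ with the following property. For every approximation of $\gamma$, the partners of the chords converge to the pieces obtained by cutting $\gamma^*$ at the $v_i$, $i\in I$.
\end{prop}

\begin{proof}
Assume inductively that $E_e$ is constant near concave segments with fewer than $k$ tangencies, and let $\gamma$ have at most $k$ tangencies. By Lemma \ref{lem:two}, $E_e$ is bounded along any approximation. So the total length of the partners is bounded, and a subsequence of the partners converges to geodesics in $N$.

These limits have the same initial and final velocities as the pieces of $\gamma$. They therefore join to a single geodesic $\gamma^*$ in $N$ from $v_0$ to $v_{k+1}$. Since $v_{k+1}$ points strictly outwards, $\gamma^*$ is the maximal geodesic of $N$ with initial vector $v_0$. It is not periodic, so it takes each velocity at most once. Thus neither $\gamma^*$ nor the position of the cut at a given $v_i$ depends on the approximation or on the subsequence.

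In particular, $E_e$ has the limit $\ell(\gamma^*)-\ell(\gamma)$, where $\ell$ denotes length. Lemma \ref{lem:two} completes the induction.
\end{proof}

\subsection{The second fundamental form}
For a unit vector $Y$, let $\JJ_Y=Y^\perp\oplus Y^\perp$ be the symplectic space of initial data $(J,J')$ of normal Jacobi fields, and let $V=0\oplus Y^\perp$ be the vertical subspace. Write $P_\gamma$ for the symplectic map that transports these data from the beginning of a geodesic $\gamma$ to its end.

Let $Y\in\partial_\pm\Omega$. Each of the two metrics identifies $T_Y\partial\Omega$ with $\JJ_Y$: a variation of $Y$ whose base point moves with velocity $w\in T\Sigma$ corresponds to the pair consisting of the projection of $w$ to $Y^\perp$ and the covariant derivative of $Y$. Passing from the identification for $M$ to that for $N$ gives the map
\begin{equation}\label{eq:shear}
S_Y(J,J')=\bigl(J,\;J'+\Delta(w,Y^\top)\nu-\langle Y,\nu\rangle\Delta(w,\cdot)^\sharp\bigr),\qquad\Delta=\II_N-\II_M .
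\end{equation}
Here $Y^\top$ is the tangential part of $Y$, and $w$ is the vector in $T\Sigma$ that projects to $J$. The map $S_Y$ is symplectic, because the two Liouville forms agree on $\partial\Omega$, and it fixes $V$ pointwise. Both $P_{\gamma_X}$ and $P_{\gamma_X^*}$ represent $d\alpha$, so
\begin{equation}\label{eq:intertwine}
P_{\gamma_X^*}S_X=S_{\alpha(X)}P_{\gamma_X}\qquad\text{for }X\in\CC.
\end{equation}
If $Y=\cos\theta\,v+\sin\theta\,\nu$ with $v\in\partial_0\Omega$, then taking $w=v$ in \eqref{eq:shear} gives
\begin{equation}\label{eq:blowup}
\|S_Y\|\ge|\Delta(v,v)\cot\theta|.
\end{equation}

\begin{prop}\label{prop:II}
If $v_i$, $1\le i\le k$, is a tangency of a grazing chord, then $\II_M=\II_N$ on a neighborhood of $\pi(v_i)$.
\end{prop}

\begin{proof}
We use induction on $i$, for all grazing chords at once. Take an approximation with $i\in I$, and let $X_m$ be the initial vectors of its chords that end near $v_i$. Then $X_m\to v_j$ for some $j<i$. The maps $S_{X_m}$ converge if $j=0$. If $j\ge1$, they are eventually the identity, by the inductive hypothesis. By Proposition \ref{prop:graze}, the chords and their partners have bounded length, so their transport maps and the inverses of these are bounded. By \eqref{eq:intertwine}, $S_{\alpha(X_m)}$ is bounded. Since $\alpha(X_m)\to v_i$, \eqref{eq:blowup} gives $\Delta(v_i,v_i)=0$.

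Any $v\in\partial_0\Omega$ near $v_i$ lies on a nearby concave segment. So it is the $i'$-th tangency of some grazing chord, with $i'\le i$, and $\Delta(v,v)=0$ as well. A quadratic form that vanishes on a nonempty open subset of the unit sphere is zero.
\end{proof}

\section{Space of geodesic segments, continued}

To handle the convex directions we need two more additive weights.

\subsection{Counting conjugate points}
For a geodesic $\gamma:[0,T]\to\hat M$ or $\hat N$, let $\ind\gamma$ be its Morse index with fixed ends. This is the number of conjugate times in $(0,T)$, counted with multiplicity. Let $\nul\gamma$ be the multiplicity of $T$. Put
\[
\mu(X)=\ind\gamma_X^*-\ind\gamma_X .
\]

We write $m(A,B)$ for the Maslov index of a pair of paths of Lagrangian subspaces, as defined in \cite{RS}. It is additive under concatenation, invariant under homotopies with fixed ends, and zero if $\dim(A\cap B)$ is constant. For two loops it is the difference of their usual Maslov indices.

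Let $\lambda_\gamma(t)=P_{\gamma|[0,t]}^{-1}V$. This path meets $V$ at $t=0$ and at the conjugate times, and its crossing forms are all definite of the same sign. We fix the sign convention so that
\begin{equation}\label{eq:maslov}
m(\lambda_\gamma,V)=\ind\gamma+\tfrac12(n-1+\nul\gamma).
\end{equation}

\begin{prop}\label{prop:mu}
$\mu$ is an additive weight.
\end{prop}

\begin{proof}
The Morse index does not depend on the direction of travel, so $\mu(\bar X)=\mu(X)$. By \eqref{eq:intertwine}, the paths $S_X^{-1}\lambda_{\gamma_X^*}$ and $\lambda_{\gamma_X}$ have the same ends, and $\nul\gamma_X^*=\nul\gamma_X$. By \eqref{eq:maslov}, $\mu(X)$ is the Maslov index of the loop that goes out along the first path and back along the second. Hence $\mu$ is locally constant.

Take an approximation of a grazing chord $\gamma$. By Proposition \ref{prop:II}, $S_Y$ is the identity for $Y$ near $v_1,\dots,v_k$. By Proposition \ref{prop:graze}, \eqref{eq:intertwine} passes to the limit for each piece of $\gamma$ and the corresponding piece of $\gamma^*$, with $S$ equal to the identity at the cuts. The loops converge as well. Transport the limiting loops back along $\gamma$ to $\JJ_{v_0}$. Their halves then join to form $S_{v_0}^{-1}\lambda_{\gamma^*}$ and $\lambda_\gamma$. So $E_\mu$ is eventually equal to the Maslov index of the loop formed by these two paths, which does not depend on the approximation.
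\end{proof}

\subsection{Counting intersections}
Let $n=2$. Fix $Z\in\CC$, and write $\delta=\gamma_Z$ and $\delta^*=\gamma_Z^*$. For $X\in\CC\setminus\{Z,\bar Z\}$ put
\[
\iota(X)=\#(\gamma_X^*,\delta^*)-\#(\gamma_X,\delta).
\]
Here $\#$ counts the pairs of parameter values, ends included, at which the two curves meet. Local constancy of this difference is due to Croke and Herreros \cite[Lemma 2.1]{CH}. We extend their argument to grazing chords.

\begin{prop}\label{prop:iota}
$\iota$ extends to an additive weight.
\end{prop}

\begin{proof}
Let $\gamma$ be a grazing chord other than $\delta$ and its reverse. Then $\gamma$ is transverse to $\delta$, and $\gamma^*$ is transverse to $\delta^*$. Consider a nearby regular segment, its chords and their partners.

Every intersection of $\gamma$ with $\delta$, or of $\gamma^*$ with $\delta^*$, at which the velocity is not one of the $v_i$ persists as exactly one intersection. This is true even at an end of $\delta^*$, because the partners stay in $N$, while a short prolongation of $\delta^*$ lies outside $N$.

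Next suppose that $z=\pi(v_i)$ is an end of $\delta$, where $0\le i\le k+1$. A chord that passes by $v_i$ without being cut meets this end of $\delta$ once, and its partner meets the end of $\delta^*$ once. A chord that starts at a point $x\in\Sigma$ with velocity near $v_i$ meets this end of $\delta$ immediately if and only if either $x=z$, or $x$ lies on the side of $\delta$ away from which $v_i$ points. This condition involves only $x$, $v_i$ and the velocity of $\delta$ at that end, so it is the same for the partner. Chords that end near $v_i$ are treated by reversal. Thus the contributions near each $v_i$ cancel.

Hence $E_\iota$ is constant near the prolongation of $\gamma$. For $k=0$ this says that $\iota$ is locally constant. It extends across $Z$ and $\bar Z$ because a punctured disc is connected. Clearly $\iota(\bar X)=\iota(X)$.
\end{proof}

\section{Convex part of the boundary}

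This section is devoted to the following statement.

\begin{prop}\label{prop:convex}
$e=0$ near every convex vector.
\end{prop}

\subsection{Exceptional components}

\begin{defn}
A component $\Sigma_0$ of $\Sigma$ is \emph{exceptional} if it is strictly convex in $M$ and totally geodesic in $N$, and there is $L>0$ such that every geodesic of $\Sigma_0$ is $L$-periodic and $e=L$ near $\Omega\Sigma_0\subset\partial_0\Omega$.
\end{defn}

The boundary of the Eaton lens behaves in this way \cite{We}. We first show that nothing else can go wrong.

\begin{lem}\label{lem:exceptional}
If $v$ is convex, then either $e=0$ near $v$, or $v$ is tangent to an exceptional component.
\end{lem}

\begin{proof}
Let $U$ be the component of $\{\kappa_M>0\}\subset\partial_0\Omega$ containing the given vector. For $v\in U$ and small $\theta\ge0$, put $X=\cos\theta\,v+\sin\theta\,\nu$. Apply the implicit function theorem to $r(\psi_M^tX)/t$. It shows that $X\in\CC$ for small $\theta>0$, that $\tau=\tau_M(X)$ is smooth up to $\theta=0$, and that
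\[
\tau=\frac{2\theta}{\kappa_M(v)}+O(\theta^2),\qquad s(\alpha(X))=-\theta+O(\theta^2).
\]
Since $e$ is locally constant, it equals a constant $L\ge0$ near $U$. Suppose that $L>0$. We have $\psi_N^LX=\psi_N^{-\tau}\alpha(X)$. Letting $\theta\to0$ gives $\psi_N^Lv=v$ on $U$. Taylor expansion along the flow of $\hat N$ gives
\begin{align}
s(\psi_N^LX)&=-\theta+\kappa_N(v)\tau+O(\theta^2),\label{eq:s}\\
r(\psi_N^LX)&=\theta\tau-\tfrac12\kappa_N(v)\tau^2+O(\theta^3).\label{eq:r}
\end{align}

The function $s\circ\psi_N^L$ vanishes on $U$. By \eqref{eq:s}, its differential on $T_v\partial\Omega$ is $(2\kappa_N/\kappa_M-1)\,ds$. The vector $G_N(v)$ is tangent to $\partial\Omega$, is fixed by $d\psi_N^L$, and satisfies $ds(G_N)=-\kappa_N$. Evaluating on it gives
\[
\kappa_N=\Bigl(\frac{2\kappa_N}{\kappa_M}-1\Bigr)\kappa_N .
\]
So $\kappa_N(v)$ is either $0$ or $\kappa_M(v)$. In the second case $\tau_N(X)\to0$ as $\theta\to0$, contrary to $L>0$. Hence $\kappa_N=0$ on $U$. Now \eqref{eq:r} gives
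\[
\frac4{\kappa_M(v)}=\frac{\partial^2}{\partial\theta^2}\Big|_{\theta=0}r\bigl(\psi_N^L(\cos\theta\,v+\sin\theta\,\nu)\bigr)\qquad\text{for }v\in U.
\]
The right side is a smooth function on the whole compact manifold $\partial_0\Omega$. So $\kappa_M$ is bounded away from zero on $U$, and $U$ is closed as well as open in $\partial_0\Omega$.

Thus $U\cup(-U)=\Omega\Sigma_0$ for a component $\Sigma_0$ of $\Sigma$. By reversal, the same conclusions hold on $-U$ with the same $L$. So $\Sigma_0$ is exceptional.
\end{proof}

It remains to rule out exceptional components. Assume from now on that $\Sigma_0$ is one.

If $n\ge3$, then $L$ is a conjugate time of multiplicity $n-2$ along every geodesic of the Riemannian manifold $\Sigma_0$. Since this nullity is constant and $\Omega\Sigma_0$ is connected, all geodesic segments of length $L$ have the same index $j$ in $\Sigma_0$.

\begin{lem}\label{lem:shift}
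If $n\ge3$, then near $\Omega\Sigma_0$ the weight $\mu$ equals a constant $\mu_0\ge j+n-2$.
\end{lem}

\begin{proof}
Constancy follows from the connectedness of $\Omega\Sigma_0$. Keep the notation of the last proof. For small $\theta$ the chord $\gamma_X$ is short, so $\mu_0=\ind\gamma_X^*$. Let $A_\theta(t)$ be the Jacobi tensor along $\pi\psi_N^tX$ with $A_\theta(0)=0$ and $A_\theta'(0)=\mathrm{id}$.

At $\theta=0$, the Jacobi fields tangent to $\Sigma_0$ are $L$-periodic. The field with initial data $(0,\nu)$ has the form $y(t)\nu$, and $y(L)=0$, $y'(L)=-1$ by \eqref{eq:r} and \eqref{eq:s}. So $A_0(L)=0$, and $A_0'(L)$ is the reflection $Q$ of $v^\perp$ that reverses $\nu$.

Choose $\epsilon>0$ small. For $|t-L|\le\epsilon$ and small $\theta$, the symmetric operator $B_\theta=A_\theta(A_\theta')^{-1}$ is defined and small. If $R$ is the curvature operator in the Jacobi equation, then $B_\theta'=\mathrm{id}+B_\theta RB_\theta>0$. Since $B_0(L)=0$, the operator $B_\theta(L-\epsilon)$ is negative definite for small $\theta$.

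By \eqref{eq:shear} and \eqref{eq:intertwine}, $A_\theta(L+\tau)$ equals the corresponding Jacobi tensor of the short chord $\gamma_X$ at time $\tau$. Hence $A_\theta(L+\tau)/\tau\to\mathrm{id}$ and $B_\theta(L+\tau)/\tau\to Q$ as $\theta\to0$. Therefore $n-2$ eigenvalues of $B_\theta$ pass through zero in $(L-\epsilon,L+\tau)$. This gives $n-2$ conjugate times, counted with multiplicity. There are at least $j$ more in $(0,L-\epsilon)$, by lower semicontinuity of the index.
\end{proof}

\subsection{$\Sigma$ is disconnected}
Let $\delta^*$ be a shortest curve in $N$ from $\Sigma_0$ to $\Sigma\setminus\Sigma_0$. It is an embedded geodesic of index zero. It meets $\Sigma$ only at its ends, and does so orthogonally. Thus $\delta^*=\gamma_Z^*$ for some $Z\in\CC$.

Let $n\ge3$. Near a convex vector on a component that is not exceptional, chords and partners are both short, so $\mu=0$. By Lemma \ref{lem:shift}, Proposition \ref{prop:vanish} applies to $\mu$, with a function $f$ that is positive on the exceptional components and zero on the others. Hence $\mu(Z)>0$. But $\mu(Z)=-\ind\gamma_Z\le0$, a contradiction.

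Let $n=2$, and let $\iota$ be the weight associated with $Z$. Its value near a convex vector can be computed on a short chord based away from the ends of $\delta$. Such a chord misses $\delta$. On a component that is not exceptional, the partner is short too, and $\iota=0$. On an exceptional component we obtain a constant $\iota\ge0$, the same for both directions by reversal. On $\Sigma_0$ this constant is positive, because the partner follows $\Sigma_0$ at least once around and so crosses $\delta^*$. Proposition \ref{prop:vanish} now gives $\iota>0$ near $Z$.

On the other hand, let $y_0$ and $y_1$ be the scalar Jacobi fields along $\delta^*:[0,T]\to N$ with initial data $(1,0)$ and $(0,1)$. The geodesic $\Sigma_0$ has no focal point along $\delta^*$ before time $T$, so $y_0>0$ on $[0,T)$. Since $(y_1/y_0)'=y_0^{-2}$, we have $y_1>0$ on $(0,T)$. The two fields cannot both vanish at $T$, so $y_0+y_1>0$ on $[0,T]$. A geodesic variation with this field foliates a neighborhood of the embedded arc $\delta^*$. It yields vectors $X$ arbitrarily close to $Z$ for which $\gamma_X^*$ misses $\delta^*$. For these $\iota(X)\le0$, a contradiction.

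\subsection{$\Sigma$ is connected and $n\ge4$}
Here $\Sigma=\Sigma_0$, and Proposition \ref{prop:vanish} gives $\mu=\mu_0$ on all of $\CC$. So every partner has index at least $\mu_0$. We use Morse theory in the manner of the Bott--Samelson theorem \cite[Chapter 7]{Be}.

\begin{lem}\label{lem:connected}
The pair $(N,\Sigma)$ is $\mu_0$-connected.
\end{lem}

\begin{proof}
Let $1\le i\le\mu_0$. Slice a smooth map $(D^i,\partial D^i)\to(N,\Sigma)$ along parallel lines. This gives a family of curves with ends on $\Sigma$, parametrized by $D^{i-1}$ and constant over $\partial D^{i-1}$. Let $a$ exceed their energies.

Since $\Sigma$ is totally geodesic, a short geodesic of $\hat N$ with ends in $N$ lies in $N$. For large $m$ we can therefore deform the family into the space of broken geodesics
\[
\mathcal B=\Bigl\{(x_0,\dots,x_m)\in\Sigma\times N^{m-1}\times\Sigma:\ \mathcal E=m\sum_l d(x_l,x_{l+1})^2<a\Bigr\}.
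\]
For $0<l<m$, the component of $-\nabla\mathcal E$ at $x_l$ is a positive multiple of $\exp_{x_l}^{-1}x_{l-1}+\exp_{x_l}^{-1}x_{l+1}$, which never points out of $N$. So the negative gradient flow preserves $\mathcal B$.

A nonconstant zero of $\nabla\mathcal E$ is a geodesic in $N$ orthogonal to $\Sigma$ at both ends. It cannot touch the totally geodesic hypersurface $\Sigma$ in between. Hence it is a partner, it is an interior point of $\mathcal B$, and its index is at least $\mu_0$.

We can now argue as in \cite[\S22]{Mil}. Perturb $\mathcal E$ near these interior points so that they become nondegenerate, still with index at least $\mu_0$. Then each sublevel set is obtained, up to homotopy, from a set of very short curves by attaching cells of dimension at least $\mu_0>i-1$. So the family can be deformed into very short curves, relative to $\partial D^{i-1}$. This pushes the original map into a collar of $\Sigma$.
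\end{proof}

Every geodesic of $\Sigma$ has a conjugate point at time $L$, so the universal cover $\tilde\Sigma$ is compact. Since $\mu_0\ge n-2\ge2$, Lemma \ref{lem:connected} gives $\pi_1(\Sigma)\cong\pi_1(N)$. Thus the universal cover $\tilde N$ is compact with boundary $\tilde\Sigma$, and $H_i(\tilde N,\tilde\Sigma;\Z)=0$ for $i\le\mu_0$. As $H_n(\tilde N,\tilde\Sigma;\Z)\ne0$, we get $\mu_0\le n-1$, and so $j\le1$.

By Lefschetz duality, $H^i(\tilde N;\Z)=0$ for $i\ge2$. So $\tilde N$ is acyclic. Its Euler characteristic is $1$, so it cannot be a nontrivial finite cover, and $N=\tilde N$. It follows that $\Sigma$ is a homotopy sphere of dimension $n-1$.

Choose $p,q\in\Sigma$ that are not conjugate along any geodesic of $\Sigma$. The space of paths in $\Sigma$ from $p$ to $q$ is connected and has nonzero homology in degree $n-2$. It has the homotopy type of a complex with one cell of dimension $i$ for each geodesic of index $i$ \cite[Theorem 17.3]{Mil}. Geodesics shorter than $L$ have index at most $j$, and longer ones have index at least $j+n-2$.

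If $j=1$, there is no cell of dimension $n-2$, a contradiction. If $j=0$, there is no cell of dimension $1$. But there are at least two cells of dimension $0$, given by a minimizing geodesic and the complementary arc of its closed geodesic of length $L$. This contradicts connectedness.

\subsection{$\Sigma$ is connected and $n\le3$}
In this case $K$ is empty. For $n=2$ this is because every orbit has positive $\HH^1$-measure. For $n=3$, the surface $\Sigma$ has finite fundamental group as above, and $\chi(\Sigma)=2\chi(N)$ is even. So $\Sigma$ is a strictly convex sphere with all geodesics closed, and $K=\emptyset$ by our standing assumption. Therefore $\CC=\partial_+\Omega$, which is connected, and $e=L$ everywhere.

Put $\Omega'M=\Omega M\setminus\partial_0\Omega$ and $\Omega'N=\Omega N\setminus\partial_0\Omega$.

\begin{lem}\label{lem:balls}
The map $(X,t)\mapsto\psi_M^tX$ is a diffeomorphism from $\{X\in\partial_+\Omega,\ 0\le t\le\tau_M(X)\}$ onto $\Omega'M$, and likewise for $N$. Both $M$ and $N$ are diffeomorphic to the closed ball.
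\end{lem}

\begin{proof}
Both maps are injective local diffeomorphisms, and the one for $M$ is onto because $M$ is strictly convex and non-trapping. The image for $N$ is closed in $\Omega'N$, since $\tau_N$ is bounded and geodesics of $N$ tangent to $\Sigma$ remain in $\Sigma$. It is also open, and $\Omega'N$ is connected.

It follows that $\Omega M\simeq\Omega'M\simeq\Sigma$, and likewise for $N$. If $n=2$, then $\pi_1(M)$ is the quotient of $\pi_1(\Omega M)=\Z$ by the infinite cyclic group of the fiber. Being finite and free, it is trivial, so $M$ is a disc. If $n=3$, then $M$ is simply connected with boundary $S^2$. It is a ball by Perelman's solution of the Poincar\'e conjecture \cite{MT}. The same arguments apply to $N$.
\end{proof}

Suppose first that $n=2$. Orient the two discs compatibly along $\Sigma$, and choose a unit vector field on $M$. Its restriction to $\Sigma$ has winding number $-1$ relative to the tangent of $\Sigma$, so it also extends to a unit vector field on $N$. Let $b(X)$ be the total turning angle of $\gamma_X^*$ minus that of $\gamma_X$, measured against these fields. Then $b$ is continuous with values in $2\pi\Z$, hence constant. Since $b(\bar X)=-b(X)$, it is zero. But as $X$ tends to a tangent vector, $\gamma_X$ shrinks to a point, while $\gamma_X^*$ converges to $\Sigma$ traversed $L/\ell(\Sigma)$ times. So $b=\pm2\pi L/\ell(\Sigma)\ne0$, a contradiction.

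For $n=3$ we need a fact about Legendrian submanifolds of $J^1\Sigma=T^*\Sigma\times\R$, with its contact form $dz-p\,dx$. It belongs to the theory of generating functions (compare \cite{Vi}), and we include its derivation. We identify each contact plane with a tangent space of $T^*\Sigma$ by projection, and write $W$ for the field of tangent spaces to the fibers of $T^*\Sigma$.

\begin{lem}\label{lem:loop}
Let $\Lambda_a$, $0\le a\le1$, be an isotopy of embedded Legendrian submanifolds of $J^1\Sigma$ that starts and ends at the zero section. Let $y(a)\in\Lambda_a$ be a smooth path, and put $T(a)=T_{y(a)}\Lambda_a$. Then $m(T,W)=0$.
\end{lem}

\begin{proof}
Chekanov's theorem \cite{Ch}, in the form stated in \cite{CN}, provides a smooth family $F_a:\Sigma\times\R^l\to\R$ of generating functions quadratic at infinity. This means that $F_a(x,\eta)$ is a nondegenerate quadratic form in $\eta$ outside a compact set, that $0$ is a regular value of $\partial_\eta F_a$, and that $(x,\eta)\mapsto(x,\partial_xF_a,F_a)$ maps $\{\partial_\eta F_a=0\}$ diffeomorphically onto $\Lambda_a$.

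Let $H(a)$ be the Hessian $\partial_\eta^2F_a$ at the point corresponding to $y(a)$. Then $T(a)\cap W$ is identified with $\ker H(a)$, and the crossing form is, up to a fixed sign, the restriction of $H'(a)$ to this kernel. Hence $m(T,W)$ is, up to sign, half the difference of the signatures of $H(1)$ and $H(0)$.

For $a=0$ and $a=1$, each function $F_a(x,\cdot)$ has exactly one critical point, which is nondegenerate. By Morse theory its index is that of the quadratic form at infinity. So the two signatures agree.
\end{proof}

Now let $n=3$. Using Lemma \ref{lem:balls}, define
\[
\Psi_M:\Omega'M\to J^1\Sigma,\qquad\Psi_M(\psi_M^tX)=\bigl(\langle X,\cdot\rangle|_{T\Sigma},\,-t\bigr),
\]
and define $\Psi_N$ in the same way. These embeddings pull $dz-p\,dx$ back to minus the Liouville form. Both send $\nu(\Sigma)$ to the zero section. Since the scattering maps agree and $e=L$, the images of $-\nu(\Sigma)$ differ by a translation of length $L$ in the $z$-direction.

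A diffeomorphism from $M$ to the Euclidean unit ball $D^3$ identifies $\Omega M$, viewed as the cosphere bundle, with $D^3\times S^2$. It preserves the Liouville form up to a positive factor. The spheres
\begin{equation}\label{eq:spheres}
\{(a\omega,\omega):\omega\in S^2\},\qquad-1\le a\le1,
\end{equation}
form a Legendrian isotopy in $\Omega'M$ from $\nu(\Sigma)$ to $-\nu(\Sigma)$. The same formula gives such an isotopy in $\Omega'N$. Follow the image of the first under $\Psi_M$, then the translation, and then the image of the second under $\Psi_N$ in reverse. After a smooth reparametrization, this is an isotopy as in Lemma \ref{lem:loop}.

Fix $p,q\in\Sigma$. In each of the two isotopies, choose a path $(a\omega(a),\omega(a))$ from $\nu(p)$ to $-\nu(q)$. Together with the translation, these paths give a loop $y$. Besides $T$ and $W$, there is a third loop $V$ of Lagrangian subspaces along $y$. It is the image of the vertical space of $\Omega M$ on the first part, is constant on the second, and is the image of the vertical space of $\Omega N$ on the third. The definitions match at $\nu(p)$, where $V=W$. They also match at $-\nu(q)$, where both give the tangent space to $\{X:\pi\alpha(X)=q\}$. Since all three are loops,
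\[
m(T,W)=m(T,V)+m(V,W).
\]
Each term on the right is a contribution from $M$ minus a contribution from $N$.

Both contributions to $m(T,V)$ can be computed in the model \eqref{eq:spheres}. There $T$ and $V$ are transverse for $a\ne0$, so by homotopy invariance the result does not depend on the path $\omega(a)$. Hence $m(T,V)=0$.

The fields $V$ and $W$ are defined on all of $\Omega'M$, which is simply connected. To compute the contribution of $M$ to $m(V,W)$, we may therefore use any path from $\nu(p)$ to $-\nu(q)$. Go from $\nu(p)$ to $X=\alpha^{-1}(-\nu(q))$ inside $\partial_+\Omega$, where $V=W$, and then follow the orbit of $X$. Along the orbit, $V$ is the path $\lambda_{\gamma_X}$ and $W$ is its initial value. The same applies to $N$. By \eqref{eq:maslov}, $m(V,W)=\pm\mu(X)$.

Since $\CC$ is connected, Lemma \ref{lem:shift} gives $\mu(X)=\mu_0\ge1$. Thus $m(T,W)\ne0$, contrary to Lemma \ref{lem:loop}. So there are no exceptional components, and Proposition \ref{prop:convex} follows from Lemma \ref{lem:exceptional}. \qed

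\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:thin}]
The weight $e$ is additive by Proposition \ref{prop:graze}, and it vanishes near convex vectors by Proposition \ref{prop:convex}. By Proposition \ref{prop:vanish}, $\tau_M=\tau_N$ on $\CC$. Where $\alpha$ is undefined, both times are infinite. It remains to consider $X\in\partial_+\Omega$ with $\alpha(X)\in\partial_0\Omega$.

The map $(Y,t)\mapsto\psi_M^tY$ is a local diffeomorphism from $\partial_+\Omega\times\R$ to $\Omega\hat M$, and $\pi\alpha(X)$ lies in the closure of $O$. So for each $\epsilon>0$ there is a nonempty open set of vectors $Y$ within $\epsilon$ of $X$ whose geodesics enter $O$ before time $\tau_M(X)+\epsilon$. The preimage of $\partial_0\Omega$ under the same map has codimension two, so almost every such $Y$ lies in $\CC$. We obtain $Y_m\in\CC$ with $Y_m\to X$ and $\limsup\tau_M(Y_m)\le\tau_M(X)$. The first contact time $\tau_N$ is lower semicontinuous on $\partial_+\Omega$, so
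\[
\tau_N(X)\le\liminf\tau_N(Y_m)=\liminf\tau_M(Y_m)\le\tau_M(X).
\]
This last argument uses no hypothesis on $M$. Exchanging $M$ and $N$ gives the opposite inequality.
\end{proof}

\section{Manifolds with a trapped set of codimension two}

The example below is modeled on the Eaton lens and on the hemisphere construction of \cite{CH}. We add the profile of one round sphere to a rotationally symmetric metric and subtract that of another. The two changes cancel at the center, and they are smooth elsewhere because they end at infinitely flat inflections of the profile.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $b\in\{1,2\}$, put $k_b(\rho)=b\arcsin(\min(\rho/b,1))$. Choose a continuous function $x:[0,3]\to\R$, smooth with positive derivative away from $1$ and $2$, such that
\begin{enumerate}
\item $x(\rho)=\rho$ near $0$;
\item near $b\in\{1,2\}$ we have $\rho-b=\operatorname{sign}(y)\exp(-1/|y|)$, where $y=x(\rho)-x(b)$;
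\item $x'>2k_2'$ on $(1,2)$.
\end{enumerate}
The last two conditions are compatible, because (2) gives $x'=|\rho-b|^{-1}(\log|\rho-b|)^{-2}$, whereas $k_2'=2(4-\rho^2)^{-1/2}$. The inverse function $\rho(x)$ is smooth. Let $M$ be the ball with metric $dx^2+\rho^2g_{S^{n-1}}$. Put
\[
\tilde x=x+2k_1-2k_2,
\]
and let $N$ be the ball with metric $d\tilde x^2+\rho^2g_{S^{n-1}}$.

We check that $N$ is smooth. We have $\tilde x'>0$ away from $1$ and $2$, by (3) and because $k_1'\ge k_2'$ on $(0,1)$. Near $0$, $\tilde x$ is a smooth odd function of $\rho$ with derivative $1$ at the origin. Near $\rho=b$,
\[
k_b(\rho)=\frac{\pi b}2-2b\arcsin\sqrt{\frac{\max(b-\rho,0)}{2b}} .
\]
By (2), both $\rho-b$ and the square root are smooth functions of $y$ that vanish to infinite order at $0$. So $\tilde x$ is a smooth function of $x$, with derivative $1$ at $x(b)$. Hence $\rho$ is a smooth function of $\tilde x$. The two metrics coincide where $\rho>2$.

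A geodesic of $M$ with Clairaut constant $c>0$ satisfies $\ddot x=c^2\rho^{-3}\,d\rho/dx\ge0$. If it stays in $M$ for all time, then $x$ is constant and $d\rho/dx=0$ along it. Geodesics with $c=0$ are diameters. So $K_M$ is the union of the unit tangent bundles of the spheres $\rho=1$ and $\rho=2$, which has dimension $2n-3$. The same is true of $K_N$.

A vector in $\partial_+\Omega$ has the same Clairaut constant $c\in[0,3)$ for both metrics. If $c\in\{1,2\}$, both geodesics are asymptotic to the sphere $\rho=c$ and never return. If $c=0$, both are diameters. Otherwise each stays in the plane section through the center determined by the initial vector, descends to $\rho=c$ and returns. In $M$, the angle swept out and the length are
\[
2\int_c^3\frac{c\,x'(\rho)\,d\rho}{\rho\sqrt{\rho^2-c^2}}\qquad\text{and}\qquad2\int_c^3\frac{\rho\,x'(\rho)\,d\rho}{\sqrt{\rho^2-c^2}} .
\]
In $N$ they are given by the same formulas with $\tilde x$ in place of $x$. With $k_b$ in place of $x$, both expressions vanish for $c>b$. For $c<b$ they equal $\pi$ and $\pi b$, the angle and length of half a great circle in a hemisphere of radius $b$.

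The angles in $M$ and $N$ therefore differ by a multiple of $2\pi$, so the scattering data agree. However, $\tau_N-\tau_M$ equals $-2\pi$ for $c<1$ and $-4\pi$ for $1<c<2$.
\end{proof}

\begin{rem}
The boundary in this example can be moved freely inside the common region $\rho>2$. In particular it need not be convex, so the size condition in Theorem \ref{thm:thin} is sharp for $n=3$ outside the excluded case as well. For $n=2$, each disc has exactly two trapped geodesics, both closed.
\end{rem}

\end{document}
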